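\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\Zt}{\widetilde{Z}}

\title{\Large\bf Optimal Matched Designs for Continuous Instruments: A Sharp Efficiency Bound for Matching, and When to Strengthen an IV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near/far matching strengthens a continuous instrumental variable (IV) by pairing subjects with distant doses and discarding the rest. When hidden bias depends on the doses, this can raise or lower the power of a sensitivity analysis. Which design is best, and how much is lost by matching at all? We answer both questions in finite samples, for any first stage, any covariates and doses, and any sensitivity model that bounds the bias between each two subjects. First, every weighted IV analysis is an average of matched analyses whose sets are disjoint and contain at most $k$ subjects. Strength and worst-case bias are unchanged on average, and the variance grows by a factor of at most $k/(k-1)$. This constant is sharp for every $k$. Second, with normal errors of a common variance, such sets retain at least the fraction $1-1/k$ of the information available to any valid sensitivity analysis, matched or not. The best pair design is a maximum weight matching with explicit weights. Third, for symmetric doses and S-shaped compliance curves we find the exactly optimal design, which keeps the extreme doses under some sensitivity models and discards them under others. Finally, we prove a sharp counterpart of the bound for pairs in randomization-based sensitivity analysis with binary outcomes.
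\end{abstract}

\section{Introduction}
\subsection{Near/far matching with a continuous instrument}
An instrumental variable (IV) pushes some subjects toward a treatment and affects their outcomes only by doing so. Many instruments come in doses. In the study of \citet{baiocchi2010}, the treatment is delivery at a high-level neonatal intensive care unit, and the dose is the extra time a mother would need to reach one. Near/far matching pairs mothers who have similar covariates and different doses. To \emph{strengthen} the IV, one discards part of the sample so that the remaining pairs have wider dose gaps. The motive is that small hidden biases can overturn a study with a weak IV \citep{small2008}.

\citet{heng2019} showed that this reasoning is incomplete. A wider dose gap can bring a larger hidden bias, so a sensitivity model should depend on the doses. Under their model, strengthening helps in some examples and hurts in others. This leaves the investigator with two questions. Which matched design should be used? And how far does the best matched design fall short of the best method of any kind? The second question matters because matching is a severe restriction: each subject is used once and is compared with only a few others.

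\subsection{What is known about the choice of design}
One line of work evaluates a given design. \citet{ertefaie2018} compared IVs of different strengths and sample sizes by the Bahadur efficiency of \citet{rosenbaum2015}, under a bound on bias that ignores the doses. \citet{zhang2024} and \citet{heng2024} derived design sensitivities for dose-dependent bounds, and the latter also derived Bahadur slopes. A second line builds designs by optimizing covariate distance, balance or dose separation \citep{zubizarreta2013,zhang2023,chen2024}. Neither line compares a matched design with the best possible procedure.

The best possible procedure is understood when the bias lies in a convex set and the errors are normal. It is based on a weighted sum of the outcomes \citep{donoho1994,armstrong2018,armstrong2020}. For average effects under Lipschitz conditions, \citet{armstrong2021} showed that the optimal weights amount to matching with replacement and with a varying number of matches, and that one match suffices if the Lipschitz constant is large enough. \citet{kallus2020} showed that classical matching is minimax within restricted classes of weights. For disjoint sets of bounded size, the closest result that we know is the rule of \citet{ury1975}: with exact matching and no bias, $k-1$ controls per case have efficiency $1-1/k$ relative to unlimited controls. Outside statistics, \citet{berman2014} and \citet{dixit2014} showed that the $\ell_1$ distance to a Lipschitz class equals the weight of a maximum matching. Power is governed by the $\ell_2$ distance, for which no such identity holds and the size of the sets matters.

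\subsection{Small matched sets lose little, if they are chosen well}
Our main result is that Ury's fraction is the worst case over all doses, covariates, first stages and pairwise sensitivity models, at every sample size. Theorem~\ref{thm:convert} converts any weighted analysis into matched analyses with sets of at most $k$ subjects, at a sharp cost of $k/(k-1)$ in variance. Theorem~\ref{thm:power} compares these designs with all valid tests and identifies the best pair design. Theorem~\ref{thm:mirror} shows in closed form when the optimal design strengthens the IV. Theorem~\ref{thm:binary} treats binary outcomes in the randomization-based framework. The main technical step is a sharp partition inequality for trees, Lemma~\ref{lem:tree}. Supplementary Material B contains the proofs.

\section{Review: sensitivity analysis with a continuous IV}
\subsection{The outcome model and pairwise sensitivity models}
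Subject $i=1,\dots,N$ has dose $\Zt_i$, covariates $X_i$, treatment $D_i$ and outcome $R_i$. Subjects are independent, and we condition throughout on all doses and covariates. \citet{heng2019} use the model $R_i=\beta D_i+f(X_i)+\delta U_i+\epsilon_i$, where $U_i$ is unmeasured. Writing $b_i=f(X_i)+\delta\,\E[U_i\mid \Zt_i,X_i]$ gives
\begin{equation}\label{eq:model}
R_i=\beta D_i+b_i+\xi_i,\qquad \E\,\xi_i=0.
\end{equation}
We work with \eqref{eq:model} and allow any dependence between $\xi_i$ and $D_i$. The first stage is $m_i=\E[D_i\mid \Zt_i,X_i]$. A sensitivity model says how large the bias $b_i-b_j$ in a comparison of two subjects may be.

\begin{Definition}[A pairwise sensitivity model]\label{def:model}
Let $\rho_{ij}\in[0,\infty]$ satisfy $\rho_{ii}=0$ and $\rho_{il}\le\rho_{ij}+\rho_{jl}$. The associated model is
\[
\cB=\{b\in\mathbb{R}^N: b_i-b_j\le\rho_{ij}\text{ for all }i,j\}.
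\]
\end{Definition}

The triangle inequality costs no generality, since replacing any nonnegative bounds by shortest path lengths leaves $\cB$ unchanged. Symmetry is not required, so the direction of a bias may be restricted. A typical choice is
\[
\rho_{ij}=L\|X_i-X_j\|+\omega(|\Zt_i-\Zt_j|),
\]
where $\omega$ is nondecreasing and concave with $\omega(0)=0$. The first term allows for inexact matching and the second for hidden bias. Exact matching corresponds to $\rho_{ij}=\infty$ between strata.

\subsection{Weighted analyses and matched analyses}
A \emph{contrast} is a vector $c\in\mathbb{R}^N$ whose entries sum to zero. It defines the IV estimator $c^\top R/c^\top D$. Its strength is $c^\top m$, and its worst-case bias on the outcome scale is
\[
B(c)=\sup_{b\in\cB}c^\top b .
\]
If the errors have variance $\sigma^2$, then $c^\top\xi$ has variance $\sigma^2\|c\|^2$. Statements about variance below refer to this quantity, which is also the largest possible variance when $\sigma^2$ is only an upper bound.

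\begin{Definition}[A $k$-matched analysis]
A $k$-matched analysis consists of disjoint sets $S_1,S_2,\dots$ of at most $k$ subjects each, and a contrast $c^j$ supported on each $S_j$. Its weight vector is $C=\sum_j c^j$, and its bias allowance is $\bar B=\sum_jB(c^j)$.
\end{Definition}

As is usual in matched studies, each set is charged its own worst case, so $\bar B\ge B(C)$. Subjects in no set are discarded. The Wald estimator after near/far matching has $k=2$ and weights $\pm1$.

To test $H_0:\beta=\beta_0$, put $Y=R-\beta_0D$ and reject when
\begin{equation}\label{eq:test}
C^\top Y>\bar B+z_{\alpha}\,\sigma\|C\|,\qquad z_\alpha=\Phi^{-1}(1-\alpha).
\end{equation}
With $N(0,\sigma^2)$ errors this test has level $\alpha$ for every $b\in\cB$, however weak the IV is. Inverting such tests gives sensitivity intervals. Supplementary Material A.1 gives versions for other errors, including one that does not use $\sigma$.

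\section{Matching versus weighting: set size versus variance}
\begin{Theorem}[Every weighted analysis is an average of matched analyses]\label{thm:convert}
Fix a pairwise sensitivity model, an integer $k\ge2$ and a contrast $c$ with $B(c)<\infty$. There is a random $k$-matched analysis, taking finitely many values, such that
\[
\E\,C=c,\qquad \E\,\bar B=B(c),\qquad\text{and always}\quad \|C\|^2\le\frac{k}{k-1}\,\|c\|^2 .
\]
For each $k$, no constant smaller than $k/(k-1)$ has this property for all $N$, $\rho$ and $c$.
\end{Theorem}

The theorem uses neither the first stage nor the error distribution. Since $\E C=c$, the matched analyses have on average the same strength as $c$ under every first stage and the same bias under every $b$. Taking $D=\Zt$, the theorem also applies to studies of a binary or continuous treatment with no instrument.

Grouping subjects at random would control the average variance, but it would put dissimilar subjects together and inflate $\bar B$. The content of the theorem is that both can be controlled at once. The idea is as follows. By duality, $B(c)$ is the cost of transporting the positive weights to the negative weights, and some optimal transport flows along the edges of a forest. If we cut a tree into pieces and center the weights within each piece, we obtain matched contrasts. Their worst-case biases remain linear in the weights, provided that no flow changes direction. Lemma~\ref{lem:tree} shows that a tree can always be cut into pieces of at most $k$ vertices so that no flow changes direction and at most $1/k$ of the sum of squares is lost.

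\section{How powerful can a sensitivity analysis be?}\label{sec:power}
A design is chosen with an alternative in mind. Let $g$ be the mean of $Y$ under that alternative. If $\beta=\beta_0+\Delta$ and there is in fact no hidden bias, then $g_i=\Delta m_i+f(X_i)$, and $f$ drops out under exact matching. We allow any $g\in\mathbb{R}^N$, so effects may also be heterogeneous under the alternative. The \emph{efficacy} of a matched analysis and the \emph{information} in the study are
\[
\mathrm{eff}(g)=\frac{(C^\top g-\bar B)_+^2}{\|C\|^2},\qquad \cI(g)=\min_{b\in\cB}\|g-b\|^2,
\]
with $\mathrm{eff}(g)=0$ if $C=0$. By the \emph{normal model} we mean that $Y$ is $N(\mu,\sigma^2I_N)$ and independent of $D$, whose law is fixed, with $\mu\in\cB$ under $H_0$ and $\mu=g$ under the alternative. In this model, test \eqref{eq:test} has power $\Phi(\sqrt{\mathrm{eff}(g)}/\sigma-z_\alpha)$ whenever $\mathrm{eff}(g)>0$.

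\begin{Theorem}[A sharp efficiency bound for matched designs]\label{thm:power}
Fix a pairwise sensitivity model and $g\in\mathbb{R}^N$.
\begin{enumerate}
\item[(a)] In the normal model, no test of level $\alpha$ for all $\mu\in\cB$ has power above $\Phi(\sqrt{\cI(g)}/\sigma-z_\alpha)$.
\item[(b)] For every $k\ge2$, some $k$-matched analysis has
\[
\mathrm{eff}(g)\ge\Big(1-\frac1k\Big)\,\cI(g).
\]
For each $k$, the constant $1-1/k$ is best possible.
\item[(c)] Let $v_{ij}=(g_i-g_j-\rho_{ij})_+$. The largest efficacy of a pair design is the maximum of $\frac12\sum v_{ij}^2$ over all collections of disjoint ordered pairs $(i,j)$. It is attained by giving the difference $Y_i-Y_j$ the weight $v_{ij}$.
\end{enumerate}
\end{Theorem}

Part (a) is the standard bound for a convex null hypothesis \citep[see][]{armstrong2018}, and serves as the benchmark. Part (b) says that matching comes within a fixed fraction of it, whatever the dimension of the covariates, the overlap or the strength of the IV. In terms of effect sizes, let $g=\Delta m+b^0$ with $b^0\in\cB$. If any valid procedure detects $\Delta$ with a given power, then a $k$-matched analysis detects $\Delta\sqrt{k/(k-1)}$ with at least that power. The factor is $1.41$ for pairs, $1.22$ for triples and $1.12$ for sets of five.

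The proof of (b) is constructive. It needs one quadratic program, one transportation problem and at most $N-1$ cuts of a forest. The design in (c) is a maximum weight matching, which non-bipartite matching software already computes. It has no caliper or number of sinks to tune. Under exact matching, two subjects are worth pairing only if their compliance gap $m_i-m_j$ exceeds $\rho_{ij}/\Delta$, where $\Delta>0$.

\begin{Remark}\label{rem:equal}
With a valid IV, $n$ equally weighted exact pairs with compliance rate $\iota$ have efficacy $\Delta^2n\iota^2/2$. This is proportional to the effective sample size of \citet{heng2019}. If equal weights are required in general, keeping the best subset of the $n$ pairs in (c) divides the efficacy by at most $1+\frac14\log n$; see Supplementary Material A.2.
\end{Remark}

\begin{Remark}\label{rem:plan}
Suppose that the design in (b) is built from a guess $\widehat g$, for instance from an earlier study. Its level is unaffected. Both $\sqrt{\mathrm{eff}}$ and $\sqrt{\cI}$ are $1$-Lipschitz in $g$, so
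$\sqrt{\mathrm{eff}(g)}\ge\sqrt{(1-1/k)\,\cI(g)}-2\|\widehat g-g\|$.
\end{Remark}

\section{Which subjects should be discarded?}
In symmetric problems pairs lose nothing, and the optimal design can be written down. The condition on the first stage below holds for the logistic curves in the simulations of \citet{heng2019}.

\begin{Theorem}[When to strengthen an IV]\label{thm:mirror}
Consider one stratum with doses $\pm z_1,\dots,\pm z_n$, where $z_l>0$. Let the first stage be $m(z)=m(0)+h(z)$, where $h$ is odd, and is nondecreasing and concave on $[0,\infty)$. Let $g_i=\Delta m(\Zt_i)$ with $\Delta>0$. Let $\rho_{ij}=\omega(|\Zt_i-\Zt_j|)$, where $\omega$ is finite, nondecreasing and concave with $\omega(0)=0$; a jump at zero is allowed. Pair $z_l$ with $-z_l$, and give this pair the weight
\[
v(z_l)=\{2\Delta h(z_l)-\omega(2z_l)\}_+ .
\]
This analysis has efficacy $\cI(g)$. If $\cI(g)>0$, it is therefore the most powerful of all valid sensitivity analyses in the normal model.
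\end{Theorem}

The pairs of weight zero are discarded. For a bounded, strictly increasing $h$ with $h'(0)<\infty$, the theorem gives the following rules, where $\gamma>0$.

\begin{center}
\begin{tabular}{lll}
\hline
Bias at dose gap $t>0$ & Pair $\pm z$ is kept if & Optimal design\\
\hline
$\omega(t)=0$ & always & keeps everyone\\
$\omega(t)=\gamma$ & $h(z)>\gamma/(2\Delta)$ & discards central doses\\
$\omega(t)=\gamma t$ & $h(z)/z>\gamma/\Delta$ & discards extreme doses\\
$\omega(t)=\gamma t^a$, $0<a<1$ & $h(z)/z^a>2^{a-1}\gamma/\Delta$ & discards both\\
\hline
\end{tabular}
\end{center}

Thus strengthening, with weights, is exactly optimal when the bound on bias does not grow with the gap. When the bound is proportional to the gap, the optimal design keeps the subjects that strengthening would remove first.

\section{Randomization-based sensitivity analysis with binary outcomes}
Now let $R_i$ be binary with log odds $\theta_i\in\mathbb{R}$, and consider the hypothesis of no treatment effect. In the dose-dependent bounds of \citet{rosenbaum1989}, hidden bias may multiply the odds of exchanging two doses by at most a factor $\Gamma_{ij}=e^{\rho_{ij}}$. Under no effect, these bounds allow exactly the log odds $\theta\in\cB$; see Supplementary Material A.3. We call a $p$-value \emph{valid} if it is valid for every $\theta\in\cB$ and every conditional law of $D$ given $R$.

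Fix an alternative $\theta$. Let $\kl(s,t)$ be the Kullback--Leibler divergence of the Bernoulli law with log odds $s$ from that with log odds $t$. Define
\[
K=\min_{b\in\cB}\sum_i\kl(\theta_i,b_i),\qquad \Omega=\max\{e^{\theta_i-\theta_j}:\rho_{ij}<\infty\}.
\]
For an ordered pair with $t_{ij}=\theta_i-\theta_j-\rho_{ij}>0$, put
\[
J_{ij}=P_\theta(R_i\ne R_j)\,\kl(\theta_i-\theta_j,\rho_{ij}).
\]
Choose disjoint pairs of this kind to maximize $\sum J_{ij}$, and call the maximum $J$. On these pairs, compute the weighted McNemar statistic $T=\sum t_{ij}R_i(1-R_j)$. Let $p^*$ be its usual worst-case $p$-value: the upper tail probability when each discordant pair independently contributes $t_{ij}$ with probability $\Gamma_{ij}/(1+\Gamma_{ij})$.

\begin{Theorem}[A sharp bound for pairs with binary outcomes]\label{thm:binary}
The $p$-value $p^*$ is valid and satisfies
\[
\E_\theta(-\log p^*)\ \ge\ J\ \ge\ \frac{K}{1+\Omega}.
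\]
Every valid $p$-value, based on any design or on none, satisfies
\[
\E_\theta(-\log p)\le K+\log(1+K)+2 .
\]
For each $\Omega>1$, the constant in $J\ge K/(1+\Omega)$ is best possible.
\end{Theorem}

The quantity $\E_\theta(-\log p)$ is a finite-sample counterpart of the Bahadur slope. If the IV is weak or the effect is small, so that the odds of the outcome vary little within strata, then $\Omega$ is near one and pairs again keep about half of the information. That matched pairs lose efficiency at large odds ratios is familiar from case-control studies \citep{breslow1983}. Theorem~\ref{thm:binary} bounds that loss for all doses and all pairwise sensitivity models.

\section{Discussion: consequences for design, and limits of the results}
Whether to strengthen an IV depends on how the possible bias grows with the dose gap, compared with how compliance grows. An investigator who states a sensitivity model, a first stage and an effect size of interest can compute the best pair design from Theorem~\ref{thm:power}(c), and the subjects to discard are then determined. In the normal model no other method has more than twice its efficacy. If that margin matters, sets of five reduce the ratio to $5/4$.

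The results have four limits. First, like other power calculations they use a planning alternative. Remark~\ref{rem:plan} bounds the cost of a wrong one, but we do not treat learning the first stage from the analysis sample. Second, the sensitivity model must be pairwise. This is necessary for any such guarantee for pairs: if a closed convex model is smaller than the set cut out by its pairwise bounds, then an alternative between the two has positive information and zero efficacy in every pair design. Third, our targets are tests of no effect and a constant $\beta$. For a prespecified average of heterogeneous effects, matching without replacement can be inconsistent \citep{savje2022}. Fourth, in the randomization-based framework we have treated only pairs and binary outcomes.

\clearpage
\section*{Supplementary Material A: Further Details}

\subsection*{A.1: Other error distributions}
Under $H_0$ we have $C^\top Y-\bar B\le C^\top\xi$. If the $\xi_i$ are sub-Gaussian with variance proxy $\sigma^2$, test \eqref{eq:test} therefore has level $\alpha$ once $z_\alpha$ is replaced by $\sqrt{2\log(1/\alpha)}$.

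If the $\xi_i$ are symmetric, $\sigma$ is not needed. Put $T_j=(c^j)^\top Y-B(c^j)$, and compare $\sum_jT_j$ with its distribution under independent random sign changes of the $T_j$. The $p$-value is the probability that a uniformly random subset of the $T_j$ has a nonpositive sum, so it is nonincreasing in each $T_j$. It is valid when $T_j$ is replaced by the independent symmetric variables $(c^j)^\top\xi\ge T_j$, and hence it is valid as it stands.

Suppose next that $Y_i=\mu_i+\lambda(D_i-m_i)+\epsilon_i$, with $\epsilon_i\sim N(0,\sigma^2)$ independent of a binary $D_i$. Theorem~\ref{thm:power}(a) holds with the same proof. The variance of $Y_i$ is at most $\sigma^2+\lambda^2/4$, and if $\lambda$ and $m$ are known, subtracting $\lambda(D_i-m_i)$ restores the normal model.

\subsection*{A.2: Details on Remark~\ref{rem:equal}}
Order the positive pair weights as $v_1\ge\dots\ge v_n$. Keeping the first $j$ pairs with equal weights gives efficacy $(v_1+\dots+v_j)^2/(2j)$. Let $U/2$ be the largest of these numbers, and put $u_j=\sqrt j-\sqrt{j-1}$. The partial sums of $v$ are at most those of $\sqrt U u$. Summation by parts gives $\|v\|^2\le\sqrt U\,u^\top v$, so $\|v\|^2\le U\|u\|^2$. For $j\ge2$, Jensen's inequality gives $u_j^2\le\int_{j-1}^j(4t)^{-1}dt$. Hence $\|u\|^2\le1+\frac14\log n$.

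\subsection*{A.3: The dose assignment model behind Theorem~\ref{thm:binary}}
Work within one stratum, and let $\rho$ be a finite pseudometric on doses. Suppose that the density of the dose given the unmeasured confounder satisfies
\begin{equation}\label{eq:odds}
\pi(z\mid u)\,\pi(z'\mid u')\le e^{\rho(z,z')}\,\pi(z'\mid u)\,\pi(z\mid u')\qquad\text{for all }z,z',u,u'.
\end{equation}
The model of \citet{rosenbaum1989} implies \eqref{eq:odds} with $\rho(z,z')=\gamma|z-z'|$. Under no effect, $R$ is independent of the dose given $U$. Integrate $u$ against the law of $U$ given $R=1$, and $u'$ against its law given $R=0$. Bayes' rule then gives $\theta(z)-\theta(z')\le\rho(z,z')$. Conversely, any $\theta\in\cB$ extends to all doses by $\theta(z)=\min_j\{\theta_j+\rho(z,\Zt_j)\}$, and then \eqref{eq:odds} holds with $U=R$.

Suppose that the pairs of doses are chosen from the unordered doses in each stratum. Given the confounders and the two subjects who occupy each pair, the assignments within pairs are independent, with odds bounded by \eqref{eq:odds}. Thus $p^*$ is also valid conditionally on the finite population.

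\section*{Supplementary Material B: Proofs}
Throughout, $\kappa=k/(k-1)$ and $\mathbf e_i$ is the $i$th unit vector. A \emph{signed} forest or tree is one whose vertices are labelled $+$ or $-$ so that every edge has one end of each kind. We write an edge as $ij$, with $i$ its $+$ end.

\subsection*{B.1: Worst-case bias as a flow on a forest}
The first lemma is standard transportation theory.

\begin{Lemma}\label{lem:forest}
If $B(c)<\infty$, there are a signed forest on $\{1,\dots,N\}$ and numbers $\varphi_{ij}>0$ on its edges such that $c=\sum\varphi_{ij}(\mathbf e_i-\mathbf e_j)$ and $B(c)=\sum\varphi_{ij}\rho_{ij}$.
\end{Lemma}
\begin{proof}
Linear programming duality gives a nonnegative flow on ordered pairs with divergence $c$ and minimum cost $B(c)$. Decompose it into directed cycles and paths from $\{c_i>0\}$ to $\{c_j<0\}$. Delete the cycles and replace each path by a single edge. The cost does not increase, because $\rho$ is nonnegative and satisfies the triangle inequality. Among optimal flows of this bipartite form, take one with smallest support. If the support contained a cycle, we could alternately add and subtract a constant along it. By optimality this leaves the cost unchanged, and a suitable constant removes an edge. So the support is a forest.
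\end{proof}

\subsection*{B.2: A partition inequality for trees}
The notation of this subsection is local to it. Let $T$ be a signed tree with a real number $a_v$ at each vertex. For a vertex set $P$, write $a(P)=\sum_{v\in P}a_v$ and
\[
\bar a_P=\frac{a(P)}{|P|},\qquad V(P)=\sum_{v\in P}(a_v-\bar a_P)^2,\qquad r^*(P)=\max_{v\in P}|a_v-\bar a_P|.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sam}
V(P)\ge\frac{|P|}{|P|-1}\,r^*(P)^2\qquad\text{if }|P|\ge2 .
\end{equation}
An edge of a subtree $P$ splits $P$ into two \emph{sides}. Its \emph{flow in $P$} is the sum of $a_v-\bar a_P$ over the side containing its $+$ end, or equivalently minus the sum over the other side. The flows are the coefficients of the vector $(a_v-\bar a_P)_{v\in P}$ in the basis $\{\mathbf e_i-\mathbf e_j\}$ indexed by the edges of $P$. Call $P$ \emph{coherent} if all its flows are nonnegative. In that case $|a_v-\bar a_P|$ is the sum of the flows at $v$. Single vertices are coherent. The \emph{loss} of a partition of $T$ is
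\[
V(T)-\sum_PV(P)=\sum_P|P|(\bar a_P-\bar a_T)^2 .
\]

\begin{Lemma}[Cutting one edge]\label{lem:cut}
Let $T$ be coherent, with $n\ge2$ vertices and flows $\varphi_e$. Let $n_e$ be the size of the smaller side of $e$. Let $H$ be concave on $[0,n]$ and positive on $(0,n)$, with $H(0)=0$ and $H(s)=H(n-s)$. If $e$ minimizes $\varphi_e/H(n_e)$, then both sides of $e$ are coherent. The loss from this cut is $n\varphi_e^2/\{n_e(n-n_e)\}$.
\end{Lemma}
\begin{proof}
A side $P$ of size $p$ has $\bar a_P-\bar a_T=\pm\varphi_e/p$, which gives the loss. Let $e'$ be an edge of $P$ whose side away from $e$ has size $s<p$. Its flow in $P$ is $\varphi_{e'}\pm s\varphi_e/p$. By the choice of $e$ and concavity, $\varphi_{e'}\ge\varphi_eH(s)/H(p)\ge s\varphi_e/p$.
\end{proof}

\begin{Lemma}[Tree partition]\label{lem:tree}
Let $k\ge2$. Every coherent tree $T$ has a partition into coherent subtrees of at most $k$ vertices such that $W=\sum_PV(P)$ satisfies $\kappa W\ge V(T)$. If $n=|T|\ge k$, the partition can be chosen so that
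\begin{equation}\label{eq:strong}
\kappa W\ge V(T)+\frac{n}{(n-1)^2}\,r^*(T)^2 .
\end{equation}
\end{Lemma}
\begin{proof}
We use induction on $n$. If $n\le k$, keep $T$ whole; for $n=k$, \eqref{eq:strong} follows from \eqref{eq:sam}. If $r^*(T)=0$, use single vertices. Otherwise $n>k$, and we shift and scale so that $\bar a_T=0$ and $r^*(T)=n-1$. Negating $a$ and exchanging the labels if necessary, there is a $+$ vertex $o$ with $a_o=n-1$. Write $V=V(T)$ and $r_v=|a_v|$, and put
\[
x=n-k,\qquad Q=V-n(n-1)=\sum_{v\ne o}(r_v^2-1),\qquad \ell=\frac{nx+Q}{k}.
\]
By \eqref{eq:sam}, $Q\ge0$. We must show that $\kappa W\ge V+n$, which is equivalent to the loss $V-W$ being at most $\ell$. Define $y\in(0,n)$ by $ny/(n-y)=\ell$, and put $t=y-x$. Since $\ell\ge nx/(n-x)$, we have $t\ge0$. Also
\begin{equation}\label{eq:Q}
Q=k\ell-nx=\frac{n^2t}{n-y}.
\end{equation}

\medskip\noindent\emph{Case 1: $x=1$.}
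Apply Lemma~\ref{lem:cut} with $H(s)=\sqrt{s(n-s)}$. This cuts an edge with the smallest loss, say $\ell_0$, and both sides have at most $k$ vertices. If $T$ is a star centered at $o$, its $k$ flows sum to $k$. One of them is at most $1$, so $\ell_0\le n/k\le\ell$. Otherwise some vertex other than $o$ has degree at least two. Every edge has $\varphi_e^2\ge\ell_0k/n$, so $\sum_{v\ne o}r_v^2\ge(k+3)\ell_0k/n\ge k\ell_0$. Then $k\ell=n+Q\ge k\ell_0$.

\medskip\noindent\emph{Case 2: $x\ge2$, and some edge has $\varphi_e\le\min(n_e,y)$.}
Apply Lemma~\ref{lem:cut} with $H(s)=\min(s,n-s,y)$. The edge that is cut also has $\varphi_e\le\min(n_e,y)$. Let $P$ be the side containing $o$, and let $p=|P|$. One of the following three situations holds.

(i) Both sides have at most $k$ vertices. If $n_e\le y$, the loss is at most $nn_e/(n-n_e)\le\ell$. If $n_e>y$, it is at most $ny^2/\{y(n-y)\}=\ell$.

(ii) $p\ge k$. Since $\varphi_e\le n-p$, the cut loses at most $n^2/p-n$, and
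\[
r^*(P)\ge n-1-\frac{n-p}{p}=\frac{n(p-1)}{p}.
\]
Partition both sides by induction. For $P$, the last term in \eqref{eq:strong} is at least $n^2/p$. Hence $\kappa W\ge V-(n^2/p-n)+n^2/p=V+n$.

(iii) $p<k<n-p$. Since $\varphi_e\le p$, the cut loses at most $n^2/(n-p)-n$, and $r^*(P)\ge n-2$. Also $p\ge2$, because $p=1$ would give $\varphi_e=n-1>p$. Keep $P$ whole and partition the other side by induction. By \eqref{eq:sam},
\[
\kappa V(P)-V(P)=\frac{V(P)}{k-1}\ge\frac{(n-2)^2p}{(p-1)(n-p-1)}\ge\frac{n^2}{n-p}.
\]
The last step uses
\[
\frac{(p-1)(n-p-1)}{p(n-p)}=1-\frac{n-1}{p(n-p)}\le\frac{(n-2)^2}{n^2}.
\]
Again $\kappa W\ge V+n$.

\medskip\noindent\emph{Case 3: $x\ge2$, and every edge has $\varphi_e>\min(n_e,y)$.}
Here no single cut is cheap enough for the argument above. We show that many vertices lie in small branches at $o$, and we remove at least $x$ of them at once. Note that $y\ge2$, $t\le y-2$, and $r_v>1$ for every $v$.

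Call an edge \emph{heavy} if $n_e>y$. Every tree has a centroid, a vertex whose deletion leaves components of size at most $n/2$. If no edge were heavy, the flows at a centroid would sum to more than $n-1=r^*(T)$. So a heavy edge exists, and $y<n/2$.

\smallskip\noindent\emph{Step 1: lower bounds on sums of squares.}
Let $U$ be a side of an edge, of size $s\le n-y$, rooted at its end of that edge. Let $s_v$ count the descendants of $v\in U$, including $v$. The edge above $v$ has flow greater than $\min(s_v,y)$. If $s\le y$, the root has $r_v\ge2s-1$, so
\begin{equation}\label{eq:small}
\sum_{v\in U}(r_v^2-1)\ge4s(s-1).
\end{equation}
If $s>y$, we claim that
\begin{equation}\label{eq:large}
\sum_{v\in U:\,s_v>y}(r_v^2-1)\ge4y(s-1)-1 .
\end{equation}
Suppose that the root has $j\ge0$ children with $s_v>y$, and that the subtrees of its other children contain $p$ vertices in all. The root has $r_v^2\ge(y+jy+p)^2\ge4y(jy+p)$. By induction on $s$, the sum in \eqref{eq:large} is at least
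\[
4y(jy+p)-1+4y(s-1-p-j)-j=4y(s-1)-1+j(4y^2-4y-1).
\]
Since $y\ge2$, this proves the claim.

\smallskip\noindent\emph{Step 2: no branch is too large.}
A \emph{branch} is a component of $T-o$. We claim that every branch has at most $n-y$ vertices. Suppose that one has more. Its complement has fewer than $y$ vertices, so a heavy edge must lie inside this branch. Apply \eqref{eq:large} to both sides of that edge. The vertex $o$ appears in neither sum, since its descendants form the complement of the branch. Hence $Q\ge4y(n-2)-2$. But \eqref{eq:Q} gives $Q\le2n(y-2)$, which is smaller because $n>2y$. This proves the claim.

\smallskip\noindent\emph{Step 3: counting vertices in short branches.}
From now on, root $T$ at $o$. Call a branch of size $s$ \emph{short} if $s\le1+t/3$, \emph{medium} if $1+t/3<s\le y$, and \emph{long} if $s>y$. Let $q$ be the number of long branches, let $G$ be the sum of $s-y$ over them, and let $M$ be the number of vertices in medium branches. A heavy edge exists, so $q\ge1$ and $G>0$. By \eqref{eq:small} and \eqref{eq:large},
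\[
\tfrac34Q\ge3yG+q\{3y(y-1)-\tfrac34\}+tM\ge3yG+3qyt+tM .
\]
By \eqref{eq:Q}, $y<n/2$ and $n\le k+y$,
\[
\tfrac34Q\le\tfrac34t(n+2y)\le t(n+y)\le t(k+2y).
\]
Put $L=k-qy-M$. Since $q\ge1$, the two displays give
\begin{equation}\label{eq:key}
3yG\le tL .
\end{equation}
In particular $t>0$ and $L>G$. The number of vertices in short branches is
\[
n_0=n-1-(G+qy)-M=(x-1)+(L-G).
\]
This is an integer greater than $x-1$, so $n_0\ge x$. The flows at $o$ sum to $n-1$, and the medium and long branches receive at least $M+qy$. The sum of $-a_v$ over all short branches is therefore at most $n_0+G$.

\smallskip\noindent\emph{Step 4: peeling the short branches.}
We remove pieces of the short branches one at a time. At each stage, let $U_v$ be the set of remaining descendants of $v$, including $v$. Among the remaining $-$ vertices in short branches, choose $v$ to minimize $-a(U_v)/|U_v|$, and remove $U_v$. The top of every branch is a $-$ vertex, so this process exhausts the short branches. Call the pieces $P_1,P_2,\dots$, and put $d_i=-\bar a_{P_i}$.

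Initially $-a(U_v)$ is the flow above $v$, which exceeds $|U_v|$. Hence $d_1>1$. Removing a subset of ratio $d_i$ from a set of ratio at least $d_i$ leaves a ratio of at least $d_i$. Hence $d_1\le d_2\le\cdots$. Moreover, every removed piece has a negative sum. So, for a remaining $+$ vertex $w\ne o$, the quantity $a(U_w)$ is always at least the original flow above $w$.

Each $P_i$ is coherent. To see this, consider an edge of $P_i$ with lower end $w$, just before $P_i$ is removed. If $w$ is a $-$ vertex, the flow in $P_i$ is $-a(U_w)-d_i|U_w|$, which is nonnegative by the minimality of $d_i$. If $w$ is a $+$ vertex, the flow is $a(U_w)+d_i|U_w|>0$.

Let $j$ be the first index such that $S=|P_1|+\dots+|P_j|\ge x$. Then $S\le x+t/3=y-2t/3$. The pieces $P_j,P_{j+1},\dots$ contain at least $n_0-(x-1)=L-G$ vertices, and $\sum_i(d_i-1)|P_i|\le G$ by Step 3. Hence $(d_j-1)(L-G)\le G$. With \eqref{eq:key}, this gives
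\[
\frac1{d_j^2}\ge\Big(1-\frac GL\Big)^2\ge1-\frac{2t}{3y}\ge\frac Sy .
\]
Consequently
\begin{equation}\label{eq:peel}
S\le\sum_{i\le j}|P_i|d_i\le\sum_{i\le j}|P_i|d_i^2\le y .
\end{equation}

\smallskip\noindent\emph{Step 5: the partition.}
Use $P_1,\dots,P_j$ and the subtree $P_0$ that remains after their removal. We have $|P_0|=n-S\le k$, and $|P_i|\le y<n-y\le k$ for $i\ge1$. By \eqref{eq:peel}, the mean $\mu=\bar a_{P_0}$ satisfies $0\le\mu\le y/(n-y)<1$, and the loss is
\[
\sum_{1\le i\le j}|P_i|d_i^2+(n-S)\mu^2\le y+\frac{y^2}{n-y}=\ell .
\]
It remains to check that $P_0$ is coherent. Consider an edge of $P_0$ with lower end $w$. If $w$ is a $-$ vertex, then $-a(U_w)>0$, so the flow $-a(U_w)+\mu|U_w|$ is positive. If $w$ is a $+$ vertex with $s_w$ original descendants, the flow is
\[
a(U_w)-\mu|U_w|\ge\min(s_w,y)-\mu s_w\ge0,
\]
because $\mu<1$, and $\mu s_w\le y$ by Step 2. This completes the induction.
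\end{proof}

\subsection*{B.3: Proof of Theorem~\ref{thm:convert}}
Take the forest and flow $\varphi$ of Lemma~\ref{lem:forest}. For a vector $w$ indexed by its edges, put $Aw=\sum w_{ij}(\mathbf e_i-\mathbf e_j)$. The map $A$ is injective because a forest has no cycles. Let $\mathcal W$ be the set of $w\ge0$ whose support has connected components of at most $k$ vertices. Each $w\in\mathcal W$ defines a $k$-matched analysis, with these components as its sets, such that $C=Aw$ and $\bar B\le\sum w_{ij}\rho_{ij}$. The set $\mathcal W$ is a finite union of closed cones, so
\[
\mathcal K=\mathrm{conv}\{Aw: w\in\mathcal W,\ \|Aw\|^2\le\kappa\|c\|^2\}
\]
is compact. To show that $c\in\mathcal K$, it suffices to find for each $h\in\mathbb{R}^N$ some $C\in\mathcal K$ with $h^\top C\ge h^\top c$.

Let $a=Aw^*$, with $w^*\ge0$, be the projection of $h$ onto the cone $\{Aw:w\ge0\}$. Then $(h-a)^\top Aw\le0$ for all $w\ge0$, with equality at $w^*$. It follows that $h^\top c\le a^\top c\le\|a\|\|c\|$, and that $h-a$ is constant on each component of the support of $w^*$. If $a=0$, take $C=0$.

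Otherwise, each of these components is a coherent tree for $a$, with mean zero. Partition each by Lemma~\ref{lem:tree}, and let $a^\circ$ be $a$ centered within each part, and zero elsewhere. By coherence, $a^\circ=Aw^\circ$ for some $w^\circ\in\mathcal W$. Moreover
\[
\kappa\|a^\circ\|^2\ge\|a\|^2,\qquad h^\top a^\circ=a^\top a^\circ=\|a^\circ\|^2 .
\]
So $C=\sqrt\kappa\,\|c\|\,a^\circ/\|a^\circ\|$ lies in $\mathcal K$, and $h^\top C\ge\|a\|\|c\|\ge h^\top c$.

Thus $c=\E Aw$ for a finitely valued random $w\in\mathcal W$ with $\|Aw\|^2\le\kappa\|c\|^2$. Injectivity gives $\E w=\varphi$, so $\E\bar B\le\sum\varphi_{ij}\rho_{ij}=B(c)$. Conversely, $\E\bar B\ge\E B(C)\ge B(c)$ by convexity.

For sharpness, take $\rho=0$ and $c=\mathbf e_1-N^{-1}(1,\dots,1)$. By \eqref{eq:sam}, every $k$-matched weight vector satisfies
\begin{equation}\label{eq:first}
C_1^2\le(1-1/k)\|C\|^2 .
\end{equation}
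If $\E C=c$, then $\E\|C\|^2\ge\kappa(1-1/N)^2=\kappa(1-1/N)\|c\|^2$. Let $N\to\infty$.\qed

\subsection*{B.4: Proof of Theorem~\ref{thm:power}}
Let $b^*$ be the projection of $g$ onto $\cB$. Part (a) is the Neyman--Pearson lemma for testing $\mu=b^*$ against $\mu=g$.

For (b), we may assume that $c=g-b^*\ne0$. The projection property gives $B(c)=c^\top b^*<\infty$. Take the forest of Lemma~\ref{lem:forest}. Since $\sum\varphi_{ij}(b^*_i-b^*_j)=\sum\varphi_{ij}\rho_{ij}$, each of its edges has $b_i^*-b_j^*=\rho_{ij}$. Its trees are coherent for $c$, with mean zero. Partition them by Lemma~\ref{lem:tree}, and let $C$ be $c$ centered within each part. Then $C=\sum w_{ij}(\mathbf e_i-\mathbf e_j)$, where $w\ge0$ is supported on edges inside the parts. Hence $\bar B\le\sum w_{ij}\rho_{ij}=C^\top b^*$, and
\[
C^\top g-\bar B\ge C^\top c=\|C\|^2 .
\]
Therefore $\mathrm{eff}(g)\ge\|C\|^2\ge\|c\|^2/\kappa=(1-1/k)\cI(g)$. For sharpness, take $\rho=0$ and $g=\mathbf e_1$. Then $\cI(g)=1-1/N$, while $\mathrm{eff}(g)\le1-1/k$ by \eqref{eq:first}.

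For (c), note that $B(\mathbf e_i-\mathbf e_j)=\rho_{ij}$. Indeed, the vector with entries $b_l=\min(\rho_{lj},\Lambda)$ lies in $\cB$ for every $\Lambda>0$, and we may let $\Lambda\to\infty$. Orient each pair so that its weight $w_{ij}$ is positive. Then $C^\top g-\bar B=\sum w_{ij}(g_i-g_j-\rho_{ij})$ and $\|C\|^2=2\sum w_{ij}^2$. The claim follows from the Cauchy--Schwarz inequality.

Finally, we justify the statement about effect sizes that follows the theorem. The function $\Delta\mapsto\sqrt{\cI(\Delta m+b^0)}$ is convex and vanishes at zero. Hence $\cI(\sqrt\kappa\,\Delta m+b^0)\ge\kappa\,\cI(\Delta m+b^0)$, and (b) applies.\qed

\subsection*{B.5: Proof of Theorem~\ref{thm:mirror}}
For $z\ge0$ put $q(z)=\min\{\Delta h(z),\omega(2z)/2\}$, and for all $z$ put $b(z)=\Delta m(0)+\mathrm{sign}(z)\,q(|z|)$. The function $q$ is nondecreasing and concave with $q(0)=0$, so it is subadditive. For $z\ge z'\ge0$,
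\[
q(z)-q(z')\le q(z-z')\le\tfrac12\omega(2(z-z'))\le\omega(z-z'),
\]
and
\[
q(z)+q(z')\le\tfrac12\{\omega(2z)+\omega(2z')\}\le\omega(z+z').
\]
These inequalities cover doses of equal and of opposite sign, so $b\in\cB$. Therefore
\[
\cI(g)\le\|g-b\|^2=\tfrac12\sum_lv(z_l)^2 .
\]
The right side is the efficacy of the stated design. No efficacy exceeds $\cI(g)$, because $C^\top g-\bar B\le C^\top(g-b^*)\le\|C\|\sqrt{\cI(g)}$. So equality holds.\qed

\subsection*{B.6: Proof of Theorem~\ref{thm:binary}}
\begin{Lemma}\label{lem:kl}
If $t=t_{ij}>0$, then $\kl(\theta_i,\theta_i-t)$ and $\kl(\theta_j,\theta_j+t)$ are both at most $(1+\Omega)J_{ij}$.
\end{Lemma}
\begin{proof}
Let $\nu(s)=e^s/(1+e^s)^2$. Taylor's formula gives $\kl(\eta,\eta-t)=\int_0^t(t-s)\nu(\eta-s)\,ds$. We apply this with $\eta=\theta_i$ and with $\eta=\theta_i-\theta_j$, and compare the integrands. Put $\psi=e^{\theta_i-\theta_j}\le\Omega$, $x=e^{\theta_j}$ and $w=\psi e^{-s}\in[1,\psi]$. Then
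\[
P_\theta(R_i\ne R_j)=\frac{x(1+\psi)}{(1+x)(1+\psi x)},
\]
so
\[
\frac{\nu(\theta_i-s)}{P_\theta(R_i\ne R_j)\,\nu(\theta_i-\theta_j-s)}
=\frac{(1+x)(1+\psi x)}{1+\psi}\Big(\frac{1+w}{1+wx}\Big)^2 .
\]
The right side is monotone in $w$. At $w=\psi$ it equals $(1+\psi)(1+x)/(1+\psi x)\le1+\psi$. At $w=1$ it is at most $4\psi/(1+\psi)\le1+\psi$. This proves the first bound. The second follows on replacing $(\theta_i,\theta_j)$ by $(-\theta_j,-\theta_i)$, which leaves $\psi$ and $J_{ij}$ unchanged.
\end{proof}

\noindent\emph{The inequality $J\ge K/(1+\Omega)$.}
The function $F(b)=\sum_i\kl(\theta_i,b_i)$ is smooth, convex and coercive. Let $b^*$ minimize it over $\cB$, and put $c=-\nabla F(b^*)$. Then $B(c)=c^\top b^*$. Take the forest of Lemma~\ref{lem:forest} for $c$, and set $J_{ij}=0$ on any edge with $t_{ij}\le0$.

Egerv\'ary's theorem \citep[Theorem~17.1]{schrijver2003} states that, in a bipartite graph with nonnegative edge weights, the maximum weight of a matching is the minimum of $\sum_is_i$ over $s\ge0$ such that $s_i+s_j$ is at least the weight of each edge $ij$. So there is $s\ge0$ with $s_i+s_j\ge J_{ij}$ on the forest and $\sum_is_i\le J$.

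Define $b$ by lowering $\theta_i$ at each $+$ vertex, and raising it at each $-$ vertex, until $\kl(\theta_i,b_i)=(1+\Omega)s_i$. Consider an edge with $t_{ij}>0$. By convexity and Lemma~\ref{lem:kl}, vertex $i$ moves by at least $t_{ij}\min(1,s_i/J_{ij})$, and vertex $j$ by at least $t_{ij}\min(1,s_j/J_{ij})$. Together they move by at least $t_{ij}$. Hence $b_i-b_j\le\rho_{ij}$ on every edge of the forest, so $c^\top b\le\sum\varphi_{ij}\rho_{ij}=c^\top b^*$. Although $b$ need not lie in $\cB$, convexity now gives
\[
(1+\Omega)J\ge F(b)\ge F(b^*)-c^\top(b-b^*)\ge K .
\]

\noindent\emph{The $p$-value $p^*$.}
Condition on which pairs are discordant. In those pairs, the indicators $R_i(1-R_j)$ are independent with log odds $\theta_i-\theta_j$. Under the null these are at most $\rho_{ij}$, so $p^*$ is valid. Let $\Lambda$ be the conditional likelihood ratio of the alternative to the law with log odds $\rho_{ij}$. It is proportional to $e^{T}$, so Markov's inequality gives $p^*\le1/\Lambda$. Therefore $\E_\theta(-\log p^*)\ge\E_\theta\log\Lambda=J$.

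\medskip\noindent\emph{The upper bound.}
Let $P_0$ have log odds $b^*$, and the same conditional law of $D$ given $R$ as the alternative. The divergence of the alternative from $P_0$ is $K$. For $0<\lambda<1$, a valid $p$-value has $\E_0\,p^{-\lambda}\le1/(1-\lambda)$. The variational inequality for the divergence gives
\[
\lambda\,\E_\theta(-\log p)\le K+\log\E_0\,p^{-\lambda}\le K-\log(1-\lambda).
\]
If $K>0$, take $\lambda=K/(1+K)$ and use $\log(1+K)\le K$. If $K=0$, let $\lambda\to0$.

\medskip\noindent\emph{Sharpness.}
Let $\theta_1=\log(\Omega x)$ and $\theta_j=\log x$ for $j\ge2$. Let $\rho_{ij}=\log\Gamma$ for $i\ne j$, where $1\le\Gamma<\Omega$. Every pair with $t_{ij}>0$ contains subject $1$, so $J=J_{12}$. By symmetry and strict convexity, $b_2^*=\dots=b_N^*$. Since $K\le\kl(\log(\Omega x),\log(\Gamma x))$, this common value tends to $\log x$ as $N\to\infty$, and $K$ tends to that upper bound. Now let $\Gamma\uparrow\Omega$. By the computation in Lemma~\ref{lem:kl}, the limit of $K/J$ tends to $(1+\Omega)(1+x)/(1+\Omega x)$. This tends to $1+\Omega$ as $x\downarrow0$.\qed

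\end{document}
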